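\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mj}{\mathcal J}
\newcommand{\mr}{\mathcal R}
\newcommand{\ml}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\tH}{\widetilde{H_A}}
\newcommand{\tVA}{\widetilde{V_A}}
\newcommand{\tV}{\widetilde V}
\newcommand{\inl}{\mathtt{in_l}}
\newcommand{\inr}{\mathtt{in_r}}
\newcommand{\depth}{\mathtt{depth}}
\newcommand{\Cls}{\mathtt{Cls}}
\newcommand{\Val}{\mathtt{Val}}
\newcommand{\Pre}{\mathtt{Pre}}
\newcommand{\Suf}{\mathtt{Suf}}
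\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A Sharp Factorization Theorem for Forest Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almagor, Cadilhac and Shoham extended Simon's factorization theorem from words to forests. They showed that an $\mr$-aligned morphism into a finite semigroup $S$ admits decompositions of depth $4|S|-3$ over every basis, and that some other morphisms admit no bound. Their condition is sufficient but not necessary.

We determine exactly which morphisms into a finite forest algebra $(H,V)$ admit a bound. The only obstruction is a two-hole pattern, which we call a \emph{fork} and which can be detected in polynomial time. Without a fork, depth $2|V|-1$ suffices, and this is optimal for every value of $|V|$. With a fork, the worst-case depth on forests with $n$ nodes is $\log_2\log_2 n\pm O(1)$.

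Over the standard basis alone, strictly more morphisms admit a bound. We characterize these as well, and prove that the dichotomy between bounded depth and $\log_2\log_2 n\pm O(1)$ persists and is decidable.
\end{abstract}

\section{Introduction}

Simon's factorization forest theorem~\cite{Simon} turns a morphism from words to a finite semigroup $S$ into an induction principle. Every word can be reduced to letters in a bounded number of parallel steps, where a step splits a word either into two parts, or into many parts with a common idempotent image. For words the theorem is well understood: it holds for every morphism, and Kufleitner~\cite{Kufleitner} showed that the optimal bound in terms of $|S|$ is $3|S|-1$.

Our aim is to reach the same understanding for \emph{forests}. We work with the forest algebras of Boja\'nczyk and Walukiewicz~\cite{BW}, and with the decompositions introduced by Almagor, Cadilhac and Shoham~\cite{ACS}. A step of such a decomposition plucks subforests out of a forest. The subforests are either pairwise disjoint, or nested in such a way that all the contexts between them have a common idempotent image. The process stops at forests from a prescribed \emph{basis}, and $\norm\varphi$ denotes the depth that the morphism $\varphi$ needs in the worst case, over all bases and all decomposable forests.

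The main theorem of~\cite{ACS} states that $\norm\varphi\le 4|S|-3$ if $\varphi$ is \emph{$\mr$-aligned}. The same paper constructs one morphism with $\norm\varphi=\infty$, and observes that $\mr$-alignment is not necessary for a bound. This leaves three questions: which morphisms are bounded, what the right bound is, and how fast the depth grows when there is no bound. We answer all three.

The answer rests on one pattern. A \emph{fork} is a context $P$ with two holes, together with a forest $g$, such that $P(g,g)$ has the same image as $g$, while $P(\square,g)$ and $P(g,\square)$ are mapped to distinct $\ml$-equivalent idempotents. Iterating $P$ builds a complete binary tree in which the image of a downward path records the direction of its first step.

\begin{theorem*}[informal]
Let $\varphi$ be a morphism into a finite forest algebra $(H,V)$. If $\varphi$ has no fork, then $\norm\varphi\le 2|V|-1$, and this bound is attained for every value of $|V|$. If $\varphi$ has a fork, then the worst-case depth on forests with $n$ nodes is $\log_2\log_2n\pm O(1)$.
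\end{theorem*}

The theorem of~\cite{ACS} also applies to semigroup morphisms that are defined only on some of the contexts. In that generality we improve its bound from $4|S|-3$ to the optimal $2|S|-1$ (Corollary~\ref{cor:aligned}), a bound obtained in~\cite{ACS} for groups. We also prove a doubly logarithmic bound with no hypothesis on the morphism (Theorem~\ref{thm:loglog}).

The lower bound for a fork uses a basis tailored to that fork. For forest languages the natural basis is the \emph{standard basis}, which consists of the forests that cannot be decomposed at all. Over this basis a decomposition may cut through the inside of $P$, and a fork need not be an obstruction. This case takes a separate and longer argument.

\begin{theorem*}[informal]
Over the standard basis, either every forest has a decomposition of depth $2^{O(|V|^3)}$, or the worst-case depth is $\log_2\log_2n\pm O(1)$. It is decidable which case holds.
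\end{theorem*}

Several ingredients come from earlier work. Colcombet~\cite{Col07,Col10} proved that words have Ramseyan splits of height $|S|$, and that trees have \emph{forward} Ramseyan splits, in which the idempotents are only $\ml$-equivalent instead of equal. A fork is a self-similar occurrence of this discrepancy. Our upper bound adapts his colouring of a $\mj$-class by its own elements; the new points are the treatment of nodes at which alignment fails, and the extraction of a fork. Our logarithmic lower bounds extend the halving argument used for the counterexample in~\cite{ACS}, and the use of groups to prove optimality follows~\cite{Kufleitner}. Boja\'nczyk and Doumane~\cite{BD} proved a factorization theorem for trees and aperiodic monoids, with a different notion of factorization.

We recall the setting in Section~\ref{sec:prelim}, and in Section~\ref{sec:cuts} we rephrase decompositions as cuts in labelled trees. Section~\ref{sec:upper} contains the upper bounds, and Section~\ref{sec:lower} the lower bounds and the main theorem. Section~\ref{sec:standard} treats the standard basis. The three lemmas on which it rests are proved in full in the technical appendix.

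\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. For nodes of a forest, $x<y$ means that $x$ is a proper ancestor of $y$.

\paragraph{Semigroups and Green's Relations.}
Let $S$ be a finite semigroup, and let $S^1$ be $S$ with a unit adjoined if necessary. We write $s\le_\mr t$, $s\le_\ml t$ and $s\le_\mj t$ if $s$ belongs to $tS^1$, $S^1t$ and $S^1tS^1$, respectively. The associated equivalences are $\mr,\ml,\mj$, with classes $[s]_\mr$ and so on. We use the following standard facts~\cite{Howie,Pin}.
\begin{description}
\item[(G1)] If $s\le_\mr t$ and $s\mathrel\mj t$, then $s\mathrel\mr t$. The same holds for $\ml$.
\item[(G2)] The $\mr$-classes within a $\mj$-class have equal size. If one of them contains an idempotent, then they all do.
\item[(G3)] The intersection of an $\ml$-class and an $\mr$-class contains at most one idempotent. If $s,t,st$ are $\mj$-equivalent, then $[s]_\ml\cap[t]_\mr$ contains one.
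\end{description}
Moreover, $S$ acts on its $\mr$-classes by $s\cdot[t]_\mr=[st]_\mr$.

\paragraph{Forest Algebras.}
Fix a finite alphabet $A$. Let $H_A$ be the monoid of ordered $A$-labelled forests under juxtaposition $+$, and $V_A$ the monoid of contexts, that is, forests with one leaf labelled $\square$, under substitution. A forest algebra consists of monoids $H$ and $V$, an action of $V$ on $H$, and maps $\inl,\inr\colon H\to V$ with $\inl(h)h'=h+h'$ and $\inr(h)h'=h'+h$. A \emph{forest morphism} is a pair of monoid morphisms $\alpha\colon H_A\to H$ and $\varphi\colon V_A\to V$ that preserves the action and the maps $\inl,\inr$. We refer to it as $\varphi$, and call $\alpha(f)$ the \emph{type} of $f$. The image of a forest or context does not change when a subforest is replaced by one of the same type.

Our target algebras are finite. We assume that forest morphisms are onto, since restricting the target to the image does not affect decompositions (we never use faithfulness of the action). Note that $|H|\le|V|$, as $\inl$ is injective.

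\paragraph{Decompositions.}
The following definitions are from~\cite{ACS}. The sets $\tH$ and $\tVA$ consist of the nonempty forests and the contexts whose leaves may also be \emph{default holes} $\square_g$, for $g\in H_A$. \emph{Unravelling} replaces each $\square_g$ by $g$. Morphisms are evaluated after unravelling, and subscripts of default holes are always unravelled. A \emph{stable} set is a subsemigroup $\tV\subseteq\tVA$ in which membership depends only on the unravelling. We consider morphisms $\varphi\colon\tV\to S$ from a stable set to a finite semigroup. For a forest morphism, $\tV=\tVA$ and $S=V$.

A \emph{binary decomposition} repeatedly gives a forest $C\cdot g$ two children: the plucked forest $g\in\tH$ and the residue $C\cdot\square_g$. Both must differ from $C\cdot g$. A \emph{linking context} is obtained from a forest in the decomposition by turning into $\square$ one of the default holes that the decomposition created. The decomposition is \emph{stable over $\tV$} if all its linking contexts are in $\tV$. It is a \emph{centipede} if only residues are decomposed further, and no plucked forest contains a hole created earlier.

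A \emph{general decomposition} is a tree of forests with three kinds of inner nodes. The children of a $\mathfrak B$-node result from one binary step with a context in $\tV$. The children of a $\mathfrak C$-node are the leaves of a centipede. The children of an $\mathfrak I$-node are the leaves of a binary decomposition that is stable over $\varphi^{-1}(e)$, for some idempotent $e$.

For a \emph{basis} $B\subseteq\tH$, let $\depth_B(f)$ be the least depth of a general decomposition of $f$ with all leaves in $B$. The forest $f$ is \emph{decomposable to $B$} if it has a binary decomposition that is stable over $\tV$ and has all leaves in $B$. Put
\[
\norm{\varphi,B}=\sup\{\depth_B(f): f\text{ is decomposable to }B\},\qquad \norm\varphi=\sup_B\norm{\varphi,B}.
\]
The \emph{standard basis} $B_A$ consists of the forests $a$, $a(\square_g)$ and $\square_g+\square_{g'}$, for $a\in A$ and $g,g'\in H_A$. When $\tV=\tVA$, every nonempty forest in $H_A$ is decomposable to it.

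Finally, $\varphi$ is \emph{$\mr$-aligned} if, whenever $C_1g_1=C_2g_2$ for distinct $C_1,C_2\in\tV$ with $\varphi(C_1)\mathrel\mj\varphi(C_2)$, there is $r\mathrel\mj\varphi(C_1)$ with $\varphi(C_2)=\varphi(C_1)r$.

\section{Decompositions as Cuts}\label{sec:cuts}

The order in which subforests are plucked plays no role in our arguments. We therefore record only which subforests are plucked.

A \emph{factor} of $f\in\tH$ is a nonempty set of consecutive siblings, called its \emph{roots}, together with all their descendants. The roots of $f$ count as siblings. For factors $X\supseteq Y$, let $X/Y$ be the context obtained from $X$ by replacing $Y$ with $\square$, and put $\sigma(X,Y)=\varphi(X/Y)$ when this is defined. Then $\sigma(X,Z)=\sigma(X,Y)\sigma(Y,Z)$ for $X\supseteq Y\supseteq Z$.

\begin{definition}[Families and Pieces]
A \emph{family} of $f$ is a set $\F$ of factors such that $f\in\F$, any two members are nested or disjoint, and no member other than $f$ is a single default hole. It is \emph{over $\tV$} if $X/Y\in\tV$ for all members $X\supsetneq Y$. The \emph{piece} of a member $X$ is obtained from $X$ by collapsing each maximal member $Y\subsetneq X$ to $\square_Y$.
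\end{definition}

\begin{lemma}\label{lem:families}
The leaves of a binary decomposition of $f$ are the pieces of a family of $f$, and every family arises in this way. The decomposition is stable over $\tV$ if and only if the family is over $\tV$. Centipedes yield exactly the families whose members other than $f$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Read each plucked forest as a factor of $f$, by restoring the holes that the decomposition created. Let $\F$ consist of these factors and $f$. By induction, every node of the decomposition carries a member $X$ in which some disjoint smaller members are collapsed. A factor plucked at this node lies strictly inside $X$, and it strictly contains or avoids each collapsed member. Hence $\F$ is a family, and the leaves are its pieces. Conversely, given a family, pluck its maximal proper members one at a time, and continue inside each of them. The claim on centipedes is immediate from this description.

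Every linking context has the same unravelling as some $X/Y$. If $Y$ is a maximal member inside $X$, then $X/Y$ has the same unravelling as a linking context at the piece of $X$, and every other $X/Y$ is a product of such contexts. This proves the claim on stability.
\end{proof}

\begin{definition}[Labelled Trees and Cuts]
An \emph{$S$-tree} is a finite rooted tree with \emph{values} $\sigma(x,y)\in S$ for $x<y$, such that $\sigma(x,z)=\sigma(x,y)\sigma(y,z)$ for $x<y<z$. A \emph{region} is a nonempty connected set of nodes. To \emph{cut} a region with top node $r$ at a set $K$ of its other nodes is to separate each node of $K$ from its parent. Two kinds of cut are allowed:
\begin{itemize}
\item an \emph{antichain cut}, where the nodes of $K$ are pairwise incomparable;
\item an \emph{idempotent cut}, where for some idempotent $e$ we have $\sigma(x,y)=e$ for all $x<y$ in $K\cup\{r\}$.
\end{itemize}
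In one \emph{round}, each current region may be cut once. We write $D(T)$ for the least number of rounds that reduce the tree $T$ to single nodes.
\end{definition}

A family $\F$ over $\tV$, ordered by reverse inclusion, is an $S$-tree $T_\F$.

\begin{lemma}\label{lem:cuts}
If $\F$ is a family of $f$ over $\tV$ with pieces in $B$, then $\depth_B(f)\le D(T_\F)$. For a forest morphism, $\depth_B(f)$ is the minimum of $D(T_\F)$ over all such families.
\end{lemma}
\begin{proof}
Associate with a region its top member, in which all the members hanging immediately below the region are collapsed. The whole tree gives $f$, and single nodes give the pieces. Collapsing does not change values. So by Lemma~\ref{lem:families}, an antichain cut is a $\mathfrak C$-node and an idempotent cut is an $\mathfrak I$-node.

Conversely, expand each $\mathfrak C$-node and $\mathfrak I$-node of a general decomposition into its binary decomposition. The result is a binary decomposition of $f$, whose family $\F$ has its pieces in $B$. Each original $\mathfrak B$- or $\mathfrak C$-node performs an antichain cut on a region of $T_\F$, and each $\mathfrak I$-node performs an idempotent cut.
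\end{proof}

\section{Bounded Decompositions}\label{sec:upper}

\subsection{Defects}

Call an $S$-tree \emph{aligned} if $\sigma(x,y)\mathrel\mj\sigma(x,y')$ always implies $\sigma(x,y)\mathrel\mr\sigma(x,y')$. By (G1), paths are aligned, and so are the trees $T_\F$ of an $\mr$-aligned morphism. We need less than this. Intuitively, a failure of alignment is harmful only if the two paths can be prolonged both upwards and downwards within their $\mj$-class.

\begin{definition}[Defect]
A \emph{defect} of an $S$-tree consists of nodes $w<x<y<z$ and $x<y'<z'$ such that the values
\[
\sigma(w,x),\quad \sigma(x,y),\ \sigma(y,z),\ \sigma(w,z),\quad \sigma(x,y'),\ \sigma(y',z'),\ \sigma(w,z')
\]
lie in one $\mj$-class, and $\sigma(x,y)$ and $\sigma(x,y')$ are not $\mr$-equivalent.
\end{definition}

\subsection{Decomposition over One $\mj$-Class}

\begin{lemma}\label{lem:class}
Let $U$ be a region with top $r$ in an $S$-tree without defects. Let $J$ be a $\mj$-class such that no value of $U$ is strictly $\mj$-below $J$. Then $2|J|$ rounds suffice to cut $U$ into regions with no value in $J$. If all the values $\sigma(r,x)\in J$ with $x\in U$ are $\mr$-equivalent, then $2|J|-1$ rounds suffice.
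\end{lemma}
\begin{proof}
We select the nodes at which to cut, colour them with $|J|$ colours, and spend two rounds on each colour.

\emph{The skeleton.} The \emph{successors} of $x\in U$ are the topmost nodes $y>x$ of $U$ with $\sigma(x,y)\in J$. The \emph{skeleton} is the closure of $\{r\}$ under successors. By the assumption on $J$, a path in $U$ has its value in $J$ as soon as one of its subpaths does. Hence all values between skeleton nodes are in $J$. For the same reason, no value in $J$ remains once we have cut at all the skeleton nodes other than $r$.

\emph{The classes $R(x)$.} We assign an $\mr$-class $R(x)\subseteq J$ to each skeleton node $x\ne r$, so that
\begin{equation}\label{eq:R}
x<y\ \text{ and }\ R(x)=R(y)\quad\Longrightarrow\quad\sigma(x,y)\in R(x).
\end{equation}
This is trivial if $J$ is a single $\mr$-class, so suppose that it is not. If $x$ has a successor $y$ that itself has a successor, put $R(x)=[\sigma(x,y)]_\mr$. This does not depend on $y$, since two different classes would give a defect with $w=r$. Treat the remaining nodes from the top down. Give each of them any class that differs from the class of its parent in the skeleton (any class at all, if this parent is $r$).

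To check \eqref{eq:R}, let $y_0\le y$ be a successor of $x$. If $y_0$ has a successor, then $\sigma(x,y)\mathrel\mr\sigma(x,y_0)\in R(x)$ by (G1). Otherwise $y=y_0$ is one of the remaining nodes, and $R(y)\ne R(x)$.

\emph{The colours.} Using (G2), number the elements of each $\mr$-class of $J$ by $1,\dots,m$. The \emph{colour} of a skeleton node $x\neq r$ is the pair formed by the number of $\sigma(r,x)$ and the class $R(x)$. There are $|J|$ colours.

Let $x<y$ have the same colour, and put $s=\sigma(r,x)$ and $t=\sigma(x,y)$. By (G1), the value $\sigma(r,y)=st$ is $\mr$-equivalent to $s$. It has the same number, so $st=s$. Then $s\mathrel\ml t$ by (G1). Writing $t=us$ with $u\in S^1$, we get $t^2=ust=us=t$. By \eqref{eq:R} and (G3),
\begin{equation}\label{eq:colour}
\sigma(r,y)=\sigma(r,x),\quad\text{and $\sigma(x,y)$ is the unique idempotent in }[\sigma(r,x)]_\ml\cap R(x).
\end{equation}

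\emph{The cuts.} Process the colours one after another. First cut each current region at its topmost nodes of the current colour, which form an antichain. Then, in each region whose top has this colour, cut at all the other nodes of this colour. By \eqref{eq:colour} this is an idempotent cut. In total we use $2|J|$ rounds.

For the last claim, let $R$ be the common $\mr$-class of the values $\sigma(r,x)\in J$. If the skeleton has depth at most $1$, one antichain cut suffices. Otherwise $J$ contains an idempotent by (G3), so $R$ contains an idempotent $e$ by (G2). Start with the colour formed by the number of $e$ and the class $R$. Every node $x$ of this colour has $\sigma(r,x)=e$, and by \eqref{eq:colour} all values between such nodes equal $e$. So this colour takes a single idempotent cut.
\end{proof}

\subsection{Decomposition over General Semigroups}

\begin{proposition}\label{prop:tree}
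Let $T$ be an $S$-tree. If $T$ is aligned, or if $S$ is a monoid and $T$ has no defect, then $D(T)\le 2|S|-1$.
\end{proposition}
\begin{proof}
In both cases $T$ has no defect. List the $\mj$-classes so that lower classes come first, and apply Lemma~\ref{lem:class} to each class in turn, in all current regions in parallel. After at most $\sum_J2|J|=2|S|$ rounds no region has a value, so all regions are single nodes. One round is saved on the last class. This is clear if $T$ is aligned. If $S$ is a monoid, the last class is that of the unit, which is a single $\mr$-class by (G1).
\end{proof}

Together with Lemmas~\ref{lem:families} and~\ref{lem:cuts}, this improves the bound of~\cite{ACS} under the original hypothesis.

\begin{corollary}\label{cor:aligned}
Every $\mr$-aligned morphism $\varphi\colon\tV\to S$ satisfies $\norm\varphi\le2|S|-1$.
\end{corollary}

It also gives a bound under no hypothesis, because any tree can be cut into paths quickly.

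\begin{theorem}\label{thm:loglog}
For every morphism $\varphi\colon\tV\to S$, every basis $B$, and every forest $f$ with $n$ nodes that is decomposable to $B$,
\[
\depth_B(f)\le\lceil\log(1+\log n)\rceil+2|S|-1 .
\]
\end{theorem}
\begin{proof}
Take a family $\F$ of $f$ over $\tV$ with pieces in $B$. The leaves of $T_\F$ are disjoint factors, so there are at most $n$ of them. We use the classical Strahler numbering. A leaf has number $0$. An inner node has the largest number among its children, increased by $1$ if at least two children attain it. A node with number $i$ has at least $2^i$ leaves below it, so all numbers lie in $\{0,\dots,\lfloor\log n\rfloor\}$.

Suppose that the numbers in a region lie in an interval of $2^j$ integers and meet both of its halves. Cut at the topmost nodes whose number is in the lower half. Numbers do not increase downwards, so each resulting region uses one half only. Thus after $\lceil\log(1+\log n)\rceil$ rounds the number is constant on each region. A node has at most one child with its own number, so these regions are paths. Proposition~\ref{prop:tree} and Lemma~\ref{lem:cuts} complete the proof.
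\end{proof}

\subsection{Forks}

From now on, $\varphi$ is a forest morphism onto $(H,V)$.

\begin{definition}[Fork]
A \emph{fork} of $\varphi$ consists of an $A$-labelled context $P$ with two holes and a forest $g\in H_A$ such that $\alpha(P(g,g))=\alpha(g)$, and the elements $e=\varphi(P(\square,g))$ and $e'=\varphi(P(g,\square))$ satisfy
\begin{equation}\label{eq:fork}
e\ne e',\qquad ee'=e,\qquad e'e=e'.
\end{equation}
\end{definition}

Here $e$ is idempotent, since $ee=ee'e=ee'=e$, and so is $e'$. Every context with two holes has the form $C(C_1(\square)+C_2(\square))$. Hence $\varphi$ has a fork if and only if there are $h\in H$ and $u,v,w\in V$ such that
\begin{equation}\label{eq:test}
u(vh+wh)=h,\quad\text{and \eqref{eq:fork} holds for }\ e=u\cdot\inr(wh)\cdot v,\ \ e'=u\cdot\inl(vh)\cdot w .
\end{equation}

\begin{example}
Let $\varphi$ count nodes up to the threshold $2$, so that $H=V=\{0,1,2\}$ with truncated addition. The forest $a+a$ has the contexts $a+\square$ and $\square+a$, both with image $1$. Since $[1]_\mj=\{1\}$ and $1+1\neq1$, the morphism is not $\mr$-aligned. It has no fork, because \eqref{eq:fork} is impossible in a commutative monoid.
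\end{example}

A defect branches once, whereas a fork can be iterated. The next lemma closes the two branches of a defect into loops.

\begin{lemma}\label{lem:defect}
If some tree $T_\F$ has a defect, then $\varphi$ has a fork.
\end{lemma}
\begin{proof}
Let the members $W,X,Y,Z,Y',Z'$ form a defect in the class $J$, and identify them with their unravellings. Put
\[
p=\sigma(W,X),\quad s=\sigma(X,Y),\quad t=\sigma(Y,Z),\quad s'=\sigma(X,Y'),\quad h=\alpha(X).
\]
As $s$ and $s'$ are not $\mr$-equivalent, $Y$ and $Y'$ are not nested, by (G1). By symmetry assume that $Y$ is to the left of $Y'$, and write $X=Q(Y,Y')$.

Since $p,s,t,pst\in J$, also $ps,st\in J$, and likewise $ps'\in J$. By (G3) there are idempotents $e\in[p]_\ml\cap[s]_\mr$ and $e'\in[p]_\ml\cap[s']_\mr$. They are distinct and $\ml$-equivalent, so they satisfy \eqref{eq:fork}.

We claim that some $u\in V$ satisfies $su=e$ and $uh=\alpha(Y)$. By (G1) we have $st\mathrel\mr e$ and $st\mathrel\ml t$. Choose $q,v\in V$ with $stq=e$ and $vst=t$, and let $u=tq$. Then $su=e$. Since $s\mathrel\mr e$, we have $es=s$, and therefore
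\[
ust=tq\,st=v\,stq\,st=v\,e\,st=vst=t .
\]
As $h=st\,\alpha(Z)$, it follows that $uh=t\,\alpha(Z)=\alpha(Y)$. In the same way, some $u'$ satisfies $s'u'=e'$ and $u'h=\alpha(Y')$.

Take contexts $C,C'\in V_A$ with images $u,u'$, and let $P=Q(C(\square),C'(\square))$. The forests $C(X)$ and $C'(X)$ have the types of $Y$ and $Y'$. Hence $\alpha(P(X,X))=h$, $\varphi(P(\square,X))=su=e$ and $\varphi(P(X,\square))=s'u'=e'$.
\end{proof}

\section{Lower Bounds and the Main Theorem}\label{sec:lower}

\subsection{A Lower Bound from a Fork}

\begin{lemma}\label{lem:fork}
If $\varphi$ has a fork, then there are a basis $B$ and forests $g_k\in H_A$ with $O(2^k)$ nodes, decomposable to $B$, such that $\depth_B(g_k)\ge\lfloor\log(k+1)\rfloor$ for all $k$.
\end{lemma}
\begin{proof}
Let $P,g$ be a fork, with idempotents $e,e'$. Put $g_0=P(g,g)$ and $g_{k+1}=P(g_k,g_k)$. The forest $g_0$ is nonempty, since otherwise $e=e'=1$. So the forests $g_k$ have distinct sizes, and they all have type $\alpha(g)$. Let
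\[
B=\{g_0\}\cup\{P(\square_{g_k},\square_{g_k}):k\ge0\}.
\]
The piece of a member unravels to that member, and exactly one element of $B$ unravels to $g_k$. By induction, $g_k$ has exactly one family with pieces in $B$. Its tree $T$ is the complete binary tree of height $k$, with value $e$ on left edges and $e'$ on right edges. By \eqref{eq:fork}, the value of a path is the value of its first edge. By Lemma~\ref{lem:cuts}, $\depth_B(g_k)=D(T)$.

Say that a region has \emph{reserve} $m$ if it contains a complete binary subtree of height $m$. We claim that cutting a region with reserve $2m+1$ leaves a part with reserve $m$. Let $x$ be the root of the subtree. If there is no cut node at distance $1,\dots,m$ below $x$, take the part of $x$. Otherwise let $y$ be such a cut node. An antichain cut has no cut node strictly below $y$. An idempotent cut has such nodes on at most one side of $y$, since $e\ne e'$. So the subtree of some child of $y$ contains no cut node, and this child witnesses reserve $m$.

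A region with reserve $1$ is not a single node. By induction, reserve $2^d-1$ requires $d$ rounds.
\end{proof}

\subsection{A Lower Bound over a Group}

\begin{lemma}\label{lem:group}
For every $m\ge1$ there is an $\mr$-aligned forest morphism with $|V|=m$ and $\norm{\varphi,B_A}\ge 2m-1$.
\end{lemma}
\begin{proof}
Let $A=H=V=\mathbb Z/m\mathbb Z$, and let the morphism add up all labels. It is $\mr$-aligned because $V$ is a group. Consider a forest that is a single path. Its only family with pieces in $B_A$ consists of all its subtrees. Write at each node the sum of the labels strictly above it. This gives a word over $A$, and every word starting with $0$ arises in this way. Regions are infixes, and $\sigma(x,y)$ is the difference of the letters at $y$ and $x$. Thus an antichain cut splits a word in two, and an idempotent cut splits it just before some occurrences of its first letter.

We show that for every set $\Gamma$ of $k\ge1$ letters there is a word $w_\Gamma\in\Gamma^+$ such that every word with the infix $w_\Gamma$ needs at least $2k-1$ rounds. Taking $\Gamma=A$ then proves the lemma. For $\Gamma=\{c\}$ take $cc$. For $|\Gamma|=k+1$, put
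\[
u_c=w_{\Gamma\setminus\{c\}}\,w_{\Gamma\setminus\{c\}},\qquad u=\prod_{c\in\Gamma}u_c,\qquad w_\Gamma=u^{4^k}.
\]
A word that contains $u_c$ and starts with a letter outside $\Gamma\setminus\{c\}$ needs at least $2k$ rounds, because any cut leaves a copy of $w_{\Gamma\setminus\{c\}}$ intact.

Next, apply an idempotent cut to a word that contains $u$ and starts with $b$. Let $c=b$ if $b\in\Gamma$, and let $c\in\Gamma$ be arbitrary otherwise. All parts start with $b$, and one of them contains $u_c$. So at least $2k$ further rounds are needed.

Finally, start from a word that contains $w_\Gamma$. An antichain cut of a word that contains $u^{2j}$ leaves a part that contains $u^j$, and we follow that part. Either it undergoes an idempotent cut within the first $2k$ rounds, or it still contains $u$ after $2k$ rounds. In both cases at least $2k+1$ rounds are used.
\end{proof}

\subsection{Main Theorem}

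\begin{theorem}\label{thm:main}
For a forest morphism $\varphi$ onto a finite forest algebra $(H,V)$, the following are equivalent.
\begin{enumerate}
\item $\norm\varphi<\infty$.
\item $\varphi$ has no fork.
\item $\norm\varphi\le2|V|-1$.
\end{enumerate}
These conditions can be decided in polynomial time from the tables of the algebra. For every value of $|V|$, some morphism attains the bound in~(3). If the conditions fail, then the worst-case depth on forests with at most $n$ nodes is $\log\log n\pm O(1)$, and a single basis realizes the lower bound.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:fork} shows that (1) implies (2). If (2) holds, then no tree $T_\F$ has a defect, by Lemma~\ref{lem:defect}. Since $V$ is a monoid, Proposition~\ref{prop:tree} and Lemmas~\ref{lem:families} and~\ref{lem:cuts} give (3), which in turn implies (1). Condition (2) is decided by testing \eqref{eq:test} on $|H||V|^3$ tuples. Optimality follows from Lemma~\ref{lem:group} and Corollary~\ref{cor:aligned}. The last claim combines Lemma~\ref{lem:fork} with Theorem~\ref{thm:loglog}.
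\end{proof}

\section{Decomposition over the Standard Basis}\label{sec:standard}

Over $B_A$, a decomposition is free to choose its family. A lower bound must therefore exhibit a failure of alignment at \emph{every} relevant factor. Intuitively, the nodes that witness these failures lie in further factors, which need witnesses of their own, and so on. We show that the depth is bounded exactly when this process cannot continue for long.

Call a node \emph{solid} if it is not a default hole. We identify a node with the factor formed by its subtree. Fix a $\mj$-class $J$ of $V$, and let $N$ be a set of solid nodes. A \emph{witness} in a factor $X$ is a node $z\in N\cap X$ such that $\sigma(y,z)\in J$, where $y\le z$ is a root of $X$. Put
\[
\Cls_N(X)=\{[\sigma(X,z)]_\mr: z\text{ is a witness in }X\}.
\]
We say that $X$ is \emph{split by $N$} if $|\Cls_N(X)|\ge2$. Directly from the definition,
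\begin{equation}\label{eq:cls}
\Cls_N(X)=\bigcup_{y\text{ a root of }X}\sigma(X,y)\cdot\Cls_N(y).
\end{equation}

\begin{definition}[Tower]
Let $p\in V$. A \emph{$p$-tower of height $k$} (for $J$) is a nonempty forest $f\in H_A$ with ancestor-closed sets of nodes $N_0\subseteq\dots\subseteq N_k$ such that:
\begin{description}
\item[(T1)] $p\,\sigma(f,z)\in J$ for all $z\in N_k$;
\item[(T2)] for $i<k$, every factor that meets $N_i$ is split by $N_{i+1}$.
\end{description}
It is \emph{proper} if $N_0\ne\emptyset$. A \emph{tower} is a $p$-tower for some $J$ and $p$.
\end{definition}

The first two lemmas show that $\norm{\varphi,B_A}$ is finite if and only if proper towers have bounded height. The third reduces this condition to a single height. They are proved in Appendices~\ref{app:lower}, \ref{app:upper} and~\ref{app:pump}, respectively.

\begin{lemma}\label{lem:towerlower}
If $f$ carries a proper tower of height $k$, then $\depth_{B_A}(f)\ge\lfloor\log(k+1)\rfloor$.
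\end{lemma}

\begin{lemma}\label{lem:towerupper}
If there is no proper tower of height $k\geq1$, then $\norm{\varphi,B_A}\le10k|V|^5$.
\end{lemma}

\begin{lemma}\label{lem:pump}
Let $M=|V|^2\,2^{|V|^2+2|V|^3}$. If there is a proper tower of height $M$, then there is a constant $c\geq2$ such that for every $k$, some proper tower of height $k$ has at most $c^{k+1}$ nodes.
\end{lemma}

\begin{theorem}\label{thm:standard}
Let $\varphi$ be a forest morphism onto a finite forest algebra $(H,V)$, and let $M$ be as above.
\begin{enumerate}
\item If there is no proper tower of height $M$, then $\norm{\varphi,B_A}\le10M|V|^5=2^{O(|V|^3)}$.
\item Otherwise, the maximum of $\depth_{B_A}(f)$ over nonempty $f\in H_A$ with at most $n$ nodes is $\log\log n\pm O(1)$.
\end{enumerate}
It is decidable which case holds.
\end{theorem}
\begin{proof}
Item (1) is Lemma~\ref{lem:towerupper}. In (2), the upper bound is Theorem~\ref{thm:loglog}. The lower bound follows from Lemmas~\ref{lem:pump} and~\ref{lem:towerlower}, with $k+1=\lfloor\log n/\log c\rfloor$.

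Since the algebra is finite, each relation $\sigma(X,Y)=v$ is effectively definable in monadic second-order logic. Hence so is the property that a forest carries a proper tower of the fixed height $M$. Satisfiability of this logic over finite ordered forests is decidable~\cite{TW}.
\end{proof}

\begin{example}[A harmless fork]
Let $A=\{a,c\}$, and distinguish four types of forest: empty, nonempty without $c$, with $c$ in the first tree, and with $c$ only in later trees. Let $V$ be the monoid of maps that contexts induce on these types. Then $P=a(\square)+a(\square)$ and $g=a$ form a fork, since $e$ places any $c$ in the first tree and $e'$ places it in a later tree. So $\norm\varphi=\infty$.

However, for nodes $y\le z$ the value $\sigma(y,z)$ is the identity, the map $e$, or the constant map to the third type. These maps have ranks $4$, $2$ and $1$, so they lie in different $\mj$-classes. Thus a factor with a single root is never split, and there is no proper tower of height $1$. By Lemma~\ref{lem:towerupper}, $\norm{\varphi,B_A}<\infty$.
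\end{example}

\section{Discussion and Future Research}

Theorem~\ref{thm:main} gives the exact hypothesis and the exact bound for $\norm\varphi$ when $\varphi$ is a forest morphism. The passage from defects to forks uses the horizontal monoid. For an arbitrary morphism on a stable set, we claim only Corollary~\ref{cor:aligned} and Theorem~\ref{thm:loglog}. As in~\cite{ACS}, all depths refer to decompositions in which $\mathfrak C$-nodes are allowed.

Over the standard basis, Theorem~\ref{thm:standard} settles which morphisms are bounded and how the others grow, but it does not give the best finite bound. The largest finite value of $\norm{\varphi,B_A}$ lies between $2|V|-1$ and $2^{O(|V|^3)}$, and we do not know whether it is polynomial. We also leave open the complexity of deciding whether $\norm{\varphi,B_A}$ is finite.

\appendix
\section*{Technical Appendix}

\section{A Lower Bound from a Tower}\label{app:lower}

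\begin{proof}[Proof of Lemma~\ref{lem:towerlower}]
We follow the proof of Lemma~\ref{lem:fork}, with the levels of the tower in place of distances. Let $(f,N_0,\dots,N_k)$ be a proper $p$-tower for $J$, and write $N_j(x)=\{z\in N_j:z\ge x\}$. Fix a general decomposition of $f$ with leaves in $B_A$. The solid nodes of any forest $g$ in it are nodes of $f$. Say that $g$ has \emph{reserve} $m$ if, for some $i\le k-m$ and $x\in N_i$, all nodes of $N_{i+m}(x)$ are solid nodes of $g$.

The forest $f$ has every reserve $m\leq k$. A forest with positive reserve has at least two solid nodes, by (T2) applied to $x$, so it is not in $B_A$. It therefore suffices to show that a forest $g$ with reserve $2m+1$ has a child with reserve $m$.

Let $x\in N_i$ witness the reserve, and put $j=i+2m+1$. The children of $g$ are the pieces of a family, whose members we read as factors of $f$. Two solid nodes $w<z$ of $g$ go to different children exactly when some member has a root $y$ with $w<y\le z$.

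If no member has a root in $N_{i+m}(x)\setminus\{x\}$, then the child containing $x$ has reserve $m$. Otherwise let $X$ be such a member; it lies strictly below $x$. By (T2) it has witnesses $z_1,z_2\in N_{i+m+1}$ such that $\sigma(X,z_1)$ and $\sigma(X,z_2)$ are not $\mr$-equivalent. If for some $\ell\in\{1,2\}$ no member has a root in $N_j(z_\ell)\setminus\{z_\ell\}$, then the child containing $z_\ell$ has reserve $m$.

In the remaining case, for both $\ell$ some member $Y_\ell$ has a root $y_\ell\in N_j(z_\ell)\setminus\{z_\ell\}$. The proper members $Y_\ell\subsetneq X$ are nested, so $g$ is at an $\mathfrak I$-node, and $\sigma(X,Y_1)=\sigma(X,Y_2)=e$ for an idempotent $e$. Let $w_\ell\le z_\ell$ be a root of $X$. Then
\[
p\,\sigma(f,y_\ell)\ \le_\mj\ e\ \le_\mr\ \sigma(X,z_\ell)\ \le_\mj\ \sigma(w_\ell,z_\ell).
\]
The first term is in $J$ by (T1), and the last is in $J$ because $z_\ell$ is a witness. By (G1), $e\mathrel\mr\sigma(X,z_\ell)$ for both $\ell$, which is a contradiction.
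\end{proof}

\section{Decomposition without High Towers}\label{app:upper}

The \emph{vertical values} of $g\in\tH$ are the values $\sigma(y,z)$ for solid nodes $y<z$. Every forest in a decomposition of $g$ has its vertical values among those of $g$. We remove the vertical values one $\mj$-class at a time.

In the next two subsections, fix a class $J$ and a forest $g$ with no vertical value strictly below $J$. We write $\Cls_g$, and say \emph{split in $g$}, when $N$ is the set of all solid nodes of $g$. A solid node is \emph{exposed} if it is a root of a factor that is not split in $g$. A solid node $z$ is \emph{deep} in a forest if $\sigma(y,z)\in J$ for some node $y<z$ of that forest. By the assumption on $g$, one may then take $y$ to be a root, and the solid descendants of $z$ are deep too.

Intuitively, we would like to pluck all the factors that are not split, since they create no defect. The difficulty is that such factors may overlap.

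\subsection{A Schedule for One List of Siblings}

We resolve overlaps with Ramseyan splits of words.

\begin{theorem}[Colcombet~\cite{Col10}]\label{thm:split}
Let $\Sigma$ be a finite semigroup, and let $\lambda(i,j)\in\Sigma$ for $1\le i<j\le m$ satisfy $\lambda(i,j)\lambda(j,q)=\lambda(i,q)$. One can assign to each index a \emph{level} in $\{1,\dots,|\Sigma|\}$ such that, within any interval of indices of level at most $\ell$, all pairs $i<j$ of level exactly $\ell$ have the same idempotent value $\lambda(i,j)$.
\end{theorem}

\begin{lemma}[Schedule]\label{lem:schedule}
Consider the list of children of a node of $g$, and let $K=3|V|^3$. There are sets $\X_0,\dots,\X_K$, each consisting of pairwise disjoint factors with roots in this list, with the following properties. Call a sibling \emph{present at time $t$} if it lies in no member of $\X_0\cup\dots\cup\X_{t-1}$.
\begin{enumerate}
\item For $t'<t$, each member of $\X_{t'}$ is contained in or disjoint from each member of $\X_t$.
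\item Each $X\in\X_t$ has a solid root that is present at time $t$. The union of the sets $\sigma(X,y)\cdot\Cls_g(y)$ over all such roots $y$ has at most one element.
\item No exposed sibling is present at time $K+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a sibling $y$ \emph{live} if $\Cls_g(y)\ne\emptyset$. Let $\X_0$ consist of the solid siblings that are not live, each taken on its own.

Among the factors with roots in the list that have a live root and are not split, consider the maximal ones. They cover all the live exposed siblings. If two of them share a live root $y$, then by \eqref{eq:cls} the only class of their union is the one contributed by $y$. So the union is not split, and the two factors are equal by maximality.

Order these factors from left to right, and group them into maximal runs in which consecutive factors overlap. Different runs are disjoint, so we treat each run $X_1,\dots,X_m$ separately. Write $\Cls_g(X_i)=\{R_i\}$ and $X_{ij}=X_i\cup\dots\cup X_j$. The factors $X_i$ and $X_{i+2}$ are disjoint, since otherwise they would cover $X_{i+1}$ and one of them would share a live root with it. Hence $X_{ij}$ and $X_{i'j'}$ are disjoint whenever $i'>j+1$.

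For $i<j$, write $X_{ij}=l_{ij}+X_j=X_i+r_{ij}$, and put
\[
\lambda(i,j)=(\alpha(l_{ij}),\ \alpha(r_{ij}),\ R_i).
\]
Multiply such triples by adding in the first two coordinates and keeping the left operand in the third. Then $\lambda$ is multiplicative, with values in a semigroup of size at most $|V|^3$. Take the levels given by Theorem~\ref{thm:split}. For each $\ell$ and each maximal interval of indices of level at most $\ell$, consider its indices of level exactly $\ell$. Give the first of them \emph{time} $3\ell-2$, the last (if different) time $3\ell-1$, and the others time $3\ell$.

For $t\ge1$, put $X_{ij}$ in $\X_t$ whenever $[i,j]$ is a maximal interval of indices of time at most $t$ and contains an index of time $t$. These factors are pairwise disjoint, and (1) and (3) hold by construction. The solid roots of $X_{ij}$ present at time $t$ are the live roots of the factors $X_q$ with $q\in[i,j]$ of time $t$. So for (2), it remains to show that $\sigma(X_{ij},X_q)\cdot R_q$ is the same for all these $q$.

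If $t$ is $3\ell-2$ or $3\ell-1$, there is only one such $q$. If $t=3\ell$, let $i'$ and $j'$ be the first and last indices of level $\ell$ in $[i,j]$. Then $i'<q<j'$, and
\[
\sigma(X_{ij},X_q)=\sigma(X_{ij},X_{i'j'})\cdot\varphi(l_{i'q}+\square+r_{qj'}).
\]
Since $\lambda(i',q)=\lambda(q,j')=\lambda(i',j')$, none of $\alpha(l_{i'q})$, $\alpha(r_{qj'})$ and $R_q$ depends on $q$.
\end{proof}

\subsection{Removing Exposed Nodes}

\begin{lemma}[Pruning]\label{lem:prune}
The forest $g$ has a general decomposition of depth at most $6|V|^4$ with the following property. If $x$ is a solid node of a leaf $g'$, and the parent of $x$ is deep in $g'$, then $x$ is not exposed in $g$.
\end{lemma}
\begin{proof}
Fix a schedule for the children of every node of $g$. We extend the trivial decomposition in steps $t=0,\dots,K$, maintaining the following invariant.
\begin{quote}
Before step $t$, if $z$ is deep in a current leaf $g'$, then its list of children in $g'$ is obtained from its list in $g$ by collapsing the maximal members of $\X_0\cup\dots\cup\X_{t-1}$.
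\end{quote}
Consider step $t$ at a leaf $g'$. Call a member of $\X_t$ \emph{due} if its parent, that is, the parent of its roots, is deep in $g'$. By the invariant, items (1) and (2) of Lemma~\ref{lem:schedule}, and \eqref{eq:cls}, a due factor is a factor of $g'$ that has a solid root and is not split in $g'$. Any two due factors are nested or disjoint.

Build a family $\F$ of $g'$ from the top down. Start with $g'$. For each member $X$, add the maximal factors among the due factors whose parent is a deep node of $X$, where $X$ is viewed as a forest on its own.

We claim that $T_\F$ has no defect. Let $X\ne g'$ and $Y\subsetneq X$ be members. By construction, $Y$ lies strictly below a node $z$ that is deep in $X$. So $z$ is a witness in $X$, and
\[
\sigma(w,y)\ \le_\mj\ \sigma(X,Y)\ \le_\mr\ \sigma(X,z)\ \le_\mj\ J,
\]
where $w$ is the parent of $X$ and $y$ is a solid root of $Y$. The first term is a vertical value, so it is not strictly below $J$. Hence all three terms are in $J$, and by (G1) $\sigma(X,Y)$ belongs to the unique class in $\Cls_{g'}(X)$. Thus all values starting at $X$ are $\mr$-equivalent, which proves the claim.

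By Proposition~\ref{prop:tree} and Lemma~\ref{lem:cuts}, we can decompose $g'$ into the pieces of $\F$ in depth $2|V|-1$. These pieces are the new leaves. To check the invariant, let $z$ be deep in the piece of $X$. Then $z$ is deep in $X$ and in $g'$, and it lies in none of the members added for $X$. So all members of $\X_t$ with parent $z$ were added for $X$. No other member of $\F$ has parent $z$, and the invariant follows.

After step $K$, item (3) of Lemma~\ref{lem:schedule} gives the required property. The depth is at most $(3|V|^3+1)(2|V|-1)\le6|V|^4$.
\end{proof}

\subsection{The Depth Bound}

\begin{proof}[Proof of Lemma~\ref{lem:towerupper}]
Process the $\mj$-classes with lower classes first. When we reach $J$, no current leaf has a vertical value in an earlier class, and in particular none strictly below $J$. Let $g$ be such a leaf. Apply Lemma~\ref{lem:prune} to $g$, then to each resulting leaf, and so on, $k$ times in all. Consider a resulting sequence $g=g_k,g_{k-1},\dots,g_0$, where $g_i$ is a leaf obtained by pruning $g_{i+1}$.

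We claim that no deep node of $g_0$ has a solid child in $g_0$. Suppose that $x$ is such a child. Then $x$ is deep, so $p=\sigma(y,x)\in J$ for some $y<x$. Let $f$ be the unravelled subtree of $x$, and let $N_i$ be the set of solid nodes of $g_i$ in this subtree. These sets contain $x$, are ancestor-closed in $f$, and increase with $i$. We show that they form a $p$-tower, contrary to the hypothesis.

For (T1), if $z\in N_k$, then $p\,\sigma(f,z)=\sigma(y,z)$ is a vertical value of $g$ that is $\le_\mj p$. So it is in $J$.

For (T2), let a factor $X$ of $f$ meet $N_i$, where $i<k$. Then $X$ has a root $x'\in N_i$. The parent of $x'$ is deep in $g_i$, so $x'$ is not exposed in $g_{i+1}$. The two ends of $X$ may fall inside default holes of $g_{i+1}$. Extend $X$ to include these holes entirely, obtaining a factor $X'$ of $g_{i+1}$. It has $x'$ as a root, so it is split in $g_{i+1}$. The extension adds no solid node, so \eqref{eq:cls} gives
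\[
\Cls_{g_{i+1}}(X')=\sigma(X',X)\cdot\Cls_{N_{i+1}}(X).
\]
Hence $X$ is split by $N_{i+1}$. This proves the claim.

By the claim, the deep nodes of $g_0$ are pairwise incomparable, and one $\mathfrak C$-node plucks them all. The residue has no deep node, and each plucked tree has only one solid node. So the class $J$ has been removed in depth at most $6k|V|^4+1$.

After all classes are processed, the leaves have no vertical values, so all their solid nodes are roots. If such a leaf has several roots, one $\mathfrak C$-node plucks the solid ones. If a solid root has several children, one $\mathfrak B$-node plucks their sum. What remains outside $B_A$ are sums of at least three default holes. In such a sum, the suffixes of length at least $2$ form a family with pieces in $B_A$ whose tree is a path. It takes depth $2|V|-1$, by Proposition~\ref{prop:tree}. The total depth is at most
\[
|V|\,(6k|V|^4+1)+2|V|+1\ \le\ 10k|V|^5.\qedhere
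\]
\end{proof}

\section{Pumping Towers}\label{app:pump}

Fix $J$. We show that a tower of height $k+1$ is a tower of height $1$ into which towers of height $k$ are inserted, and that only a bounded amount of information about the inserted towers matters.

Let $f\in H_A$ be nonempty, and let $N$ be an ancestor-closed set of its nodes. The \emph{gaps} of $N$ are the maximal factors disjoint from $N$. They partition the nodes outside $N$, and every factor either meets $N$ or lies in a gap. A \emph{prefix} (\emph{suffix}) of $f$ is a factor formed by its first (last) few trees.

\begin{definition}[Profile]
The \emph{profile} of $(f,N)$ consists of the type $\alpha(f)$ and three sets.
\begin{itemize}
\item $\Val$ is the set of pairs $(\sigma(f,y),\sigma(y,z))$, where $y$ is a root of $f$ and $y\le z\in N$.
\item $\Pre$ is the set of triples $(h,R,R')$, with $h\in H$ and $R,R'$ $\mr$-classes of $V$, such that for every prefix $U$ of $f$ the following set has at least two elements:
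\begin{equation}\label{eq:pre}
\inr(\alpha(U))\cdot\{R,R'\}\ \cup\ \inl(h)\cdot\Cls_N(U).
\end{equation}
\item $\Suf$ is defined in the same way for suffixes, with $\inl$ and $\inr$ exchanged.
\end{itemize}
\end{definition}

There are at most $M$ pairs consisting of an element of $V$ and a profile.

\begin{lemma}[Replacement]\label{lem:replace}
Let $N_0\subseteq N_1$ be ancestor-closed sets in $f$, such that every factor meeting $N_0$ is split by $N_1$. Let $W$ be a gap of $N_0$, and let $(W',N')$ have the same profile as $(W,N_1\cap W)$. Obtain $f'$ by replacing $W$ with $W'$, and put $N_1'=(N_1\setminus W)\cup N'$. Then every factor of $f'$ meeting $N_0$ is split by $N_1'$, and $(f',N_0)$ has the same profile as $(f,N_0)$.
\end{lemma}
\begin{proof}
Consider a factor of $f'$ that meets $N_0$. If it avoids or contains $W'$, then it has the same classes as the corresponding factor of $f$, because $W$ and $W'$ agree on the type and on $\Val$. Otherwise, up to symmetry, it is $X+U'$, where $U'$ is a prefix of $W'$, and $X$ is a factor of $f$ that meets $N_0$ and lies immediately to the left of $W$.

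The factor $X$ is split by $N_1$. Let $U^*$ be the longest prefix of $W$, possibly empty, for which $\inr(\alpha(U^*))\cdot\Cls_{N_1}(X)$ has at least two elements. Choose $R,R'\in\Cls_{N_1}(X)$ with distinct images under $\inr(\alpha(U^*))$. We check that $(\alpha(X),R,R')$ belongs to the set $\Pre$ of $(W,N_1\cap W)$. For a prefix $U$ contained in $U^*$, the images of $R$ and $R'$ under $\inr(\alpha(U))$ are distinct. For a longer prefix $U$, the set $\inr(\alpha(U))\cdot\Cls_{N_1}(X)$ is a singleton, so it equals $\inr(\alpha(U))\cdot\{R,R'\}$. By \eqref{eq:cls}, the set \eqref{eq:pre} is then $\Cls_{N_1}(X+U)$, which has at least two elements.

The triple therefore also belongs to the set $\Pre$ of $(W',N')$. By \eqref{eq:cls}, $X+U'$ is split by $N_1'$.

It remains to compare the profiles of $(f,N_0)$ and $(f',N_0)$. The type and $\Val$ are unchanged, as $W$ and $W'$ have the same type. If a prefix ends inside a gap of $N_0$, then extending it to the end of the gap multiplies the set \eqref{eq:pre} on the left by an element of $V$, which cannot enlarge it. So such prefixes can be ignored in the definition of $\Pre$. For the other prefixes, the set \eqref{eq:pre} depends on the gaps only through their types. The same holds for $\Suf$.
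\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pump}]
Let $J$ be the class of the given tower. The \emph{state} of a $p$-tower $(f,N_0,\dots,N_k)$ is the pair formed by $p$ and the profile of $(f,N_0)$. A tower is proper exactly when its state has $\Val\ne\emptyset$. Let $\Pi_k$ be the set of states of towers of height $k$ for $J$. Dropping the last set of a tower shows that $\Pi_{k+1}\subseteq\Pi_k$.

A \emph{rule} is a $p$-tower $(f,N_0,N_1)$ of height $1$. At a gap $W$ of $N_0$, it \emph{requests} the state formed by $p\,\sigma(f,W)$ and the profile of $(W,N_1\cap W)$. We claim that
\begin{equation}\label{eq:fix}
\Pi_{k+1}=\{\text{states of rules all of whose requests are in }\Pi_k\}.
\end{equation}
Given a $p$-tower of height $k+1$, its first two sets form a rule. For each gap $W$, the sets $N_1\cap W,\dots,N_{k+1}\cap W$ form a $p\,\sigma(f,W)$-tower of height $k$ with the requested state.

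Conversely, take a rule $(f,N_0,N_1)$, and for each gap $W$ a tower $(f_W,N^W_0,\dots,N^W_k)$ with the requested state. Replace each $W$ by $f_W$, and put
\[
N_0'=N_0,\qquad N_{i+1}'=N_0\cup\bigcup_WN_i^W\quad(0\le i\le k).
\]
The types of the gaps are preserved, so (T1) is inherited from the rule and from the inserted towers. Apply Lemma~\ref{lem:replace} to one gap at a time. It shows that the state is unchanged, and that every factor meeting $N_0$ is split by $N_1'$, hence by all later sets. Every other factor lies in some $f_W$, where (T2) holds by assumption. This proves \eqref{eq:fix}.

By \eqref{eq:fix}, the decreasing sequence $(\Pi_k)$ is constant as soon as two consecutive terms agree. There are at most $M$ states, so $\Pi_M=\Pi_{M+1}$. For each state in $\Pi_M$, fix a rule with this state whose requests are all in $\Pi_M$. Let $c\ge2$ bound the number of nodes in these rules.

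By induction on $k$, every state in $\Pi_M$ has a tower of height $k$ with at most $c^{k+1}$ nodes. For $k=0$, take the fixed rule and drop $N_1$. For the step, insert towers of height $k$ into the gaps of the fixed rule, as above. By hypothesis, $\Pi_M$ contains the state of a proper tower, and all towers with that state are proper.
\end{proof}

\end{document}
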